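# Well-posedness of regularized Coulomb friction between dissimilar elastic solids

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

We ask whether the sliding of two different elastic solids becomes a well-posed problem when friction responds to the normal stress with a delay.

Let $d\ge2$ and $\Gamma=(\mathbb R/2\pi\mathbb Z)^{d-1}$. The solids occupy the layers $\Omega^\pm=\{(x,y):x\in\Gamma,\ 0<\pm y<1\}$. We put $\Omega=\Omega^+\cup\Omega^-$, identify $\Gamma$ with the interface $y=0$, and write $[\,\cdot\,]$ for the upper trace minus the lower trace. The displacement $u$ satisfies

$$
\begin{aligned}
&\rho u_{tt}=\operatorname{div}T(u)\quad\text{in }\Omega,\qquad T(u)e_d=0\quad\text{for }y=\pm1,\\
&[T(u)e_d]=0,\qquad [u_2]=\dots=[u_d]=0\quad\text{on }\Gamma.
\end{aligned}\tag{1.1}
$$

Here $T(u)=\frac12\mathsf C(\nabla u+\nabla u^T)$. The density $\rho>0$ and the elasticity tensor $\mathsf C$ are smooth on the closure of each layer. The tensor has the usual symmetries and is positive definite on symmetric matrices. Thus the materials may be heterogeneous and anisotropic, with any contrast.

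The interface stays closed and slips parallel to $e_1$. For $d=2$ the latter is no restriction. Given constant prestresses $\tau_0,\sigma_0$, the slip rate, shear stress and normal pressure are

$$v=[\partial_tu_1],\qquad \tau=\tau_0+T_{1d}(u),\qquad \sigma=\sigma_0-T_{dd}(u).$$

Dry friction with strength $g$ means

$$|\tau|\le g,\qquad \tau v=g|v|.\tag{1.2}$$

With Coulomb's choice $g=f\sigma$, steady sliding is ill posed for many pairs of materials, even for arbitrarily small $f>0$ [1,2,3]. Following experiments of Prakash and Clifton [4], Ranjith and Rice [3] and Cochard and Rice [5] proposed instead

$$g_t=\frac{|v|+V_*}{L}\,(f\sigma^+-g),\qquad \sigma^+=\max(\sigma,0),\quad V_*\ge0,\quad L>0.\tag{1.3}$$

This law is widely used in earthquake simulations. So is the version with a fixed relaxation time (see [6]),

$$g_t=(f\sigma^+-g)/t_*.\tag{1.4}$$

Both are of the form

$$\theta_t=G(\theta,\sigma,v),\qquad \theta\in\mathbb R^m,\qquad g=\theta_1.\tag{1.5}$$

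Further components of $\theta$ can represent the slip, the time, or parameters which vary along $\Gamma$.

For the global results we consider *forward friction*,

$$v\ge0,\qquad \tau\le g,\qquad (g-\tau)v=0.\tag{1.6}$$

It allows sticking, slipping, and moving fronts between them, but no backward slip. A solution of (1.2) with $v\ge0$ satisfies (1.6). A solution of (1.6) satisfies (1.2) wherever $\tau\ge-g$.

We denote by $\|\cdot\|_k$ the $H^k$-norm over the layer or layers on which a function is defined, with $\|\cdot\|=\|\cdot\|_0$. The norm of $H^s(\Gamma)$ is $|\cdot|_s$. Let

$$N_k(u)(t)=\sum_{j\le k}\|\partial_t^ju(t)\|_{k-j},$$

and let $X_k$ consist of the functions for which this is essentially bounded on the time interval in question.

**Definition 1.1.** *A **strong solution** on $[0,t_1]$ is a pair $u\in X_2$, $\theta\in W^{1,\infty}(0,t_1;H^{1/2}(\Gamma))$ which satisfies the equations almost everywhere. Initial values $(u^0,u^1,\theta^0)$ for $(u,u_t,\theta)$ are **admissible** if they belong to $H^2\times H^1\times H^{1/2}$, satisfy the boundary and friction conditions, and have $[u^1_j]=0$ for $j\ge2$.*

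**Definition 1.2.** *Let $d=2$. A strong solution of (1.1)–(1.3) is **regular** if $\tau,g$ are continuous, $\sigma,v$ are bounded, $\sigma\ge0$ and $g>0$. Admissible data in $H^3\times H^2\times H^{3/2}$ are **sliding data** if $v,\sigma,g>0$ and the next compatibility conditions hold: $u^1$ satisfies the boundary conditions in (1.1), $T_{12}(u^1)$ equals the right side of (1.3), and the second component of $u^2:=\rho^{-1}\operatorname{div}T(u^0)$ has no jump.*

We measure the size of one solution and the distance between two solutions by

$$Y=1+\|u\|_2+\|u_t\|_1+|\theta|_{1/2},\qquad D=\|u-\tilde u\|_1^2+\|u_t-\tilde u_t\|^2+|\theta-\tilde\theta|_{-1/2}^2.$$

**Assumption 1.1.** *$G$ is globally Lipschitz continuous.*

**Assumption 1.2.** *Either $G$ is affine, or $d=2$ and both $G$ and its derivative are globally Lipschitz continuous.*

Section 2 treats a prescribed strength, and Section 3 obtains solutions of the coupled problem by a fixed point argument. Uniqueness is more delicate, since the energy controls neither $\sigma$ nor $v$ at a fixed time. It does control them up to a time derivative. In Section 4 we use this to construct an equivalent $H$-norm in which differences of solutions can be estimated. Section 5 deals with (1.3). Together they give the

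**Main theorem.**

*(a) Under Assumption 1.1, the problem (1.1), (1.5), (1.6) has a strong solution for all $t\ge0$ and all admissible data. It satisfies $Y(t)\le Ce^{Ct}Y(0)$, with $C$ independent of the data.*

*(b) Under Assumption 1.2 this solution is unique. For $0<\alpha<1$, any two strong solutions satisfy*

$$D(t)\le C\,D(0)^\alpha,\qquad 0\le t\le t_1,\tag{1.7}$$

*where $C$ depends on $\alpha$, $t_1$ and bounds for the two solutions in the spaces of Definition 1.1. If $G$ is affine, then $D(t)\le Ce^{Ct}D(0)$, with $C$ independent of the solutions.*

*(c) Let $d=2$. The unmodified problem (1.1)–(1.3) has at most one regular solution with given data, even if sticking and reversal of slip occur. For sliding data, a regular solution with $u\in X_3$ and $v>0$ exists on an interval $[0,t_1]$. Its length and the bounds for the solution depend on the data only through their norms and the positive lower bounds for $v,\sigma,g$. These solutions satisfy (1.7).*

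No smallness is required of the data, the friction coefficient or the material contrast. Part (c) shows that the nonlinear sliding problem with the law of Ranjith and Rice is locally well posed.

Parts (a) and (b) cover rupture fronts and slip pulses for all time. Part (a) applies to (1.4) as it stands. Part (b) applies in every dimension if $\sigma^+$ is replaced by $\sigma$, which changes nothing while the interface is in compression. For $d=2$ it also applies if the corner of $\sigma^+$ is rounded. We do not prove global existence with backward slip or with the unbounded factor $|v|$ in (1.3), and we do not treat opening.

Earlier evidence for well-posedness consists of the normal mode analysis of steady sliding between homogeneous half-spaces in [3] and of grid refinement studies [5,6]. Ben-Zion and Huang [7] found numerically that pulses continue to sharpen and grow after regularization. By (a) and (b), a forward pulse which obeys (1.4) and stays in compression cannot make $Y$ blow up in finite time.

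The existence theorems for dynamic friction known to us prescribe the strength [8,9], replace the normal stress by a smoother quantity, or add viscosity in the bulk; see [10,11,12]. Section 5.3 of [13] reviews the incomplete theory of state variable friction for purely elastic bodies.

Several of our tools are classical. Differentiation in time for a prescribed strength goes back to [8], and tangential translations are used throughout [10]. Adding lower order terms to a norm to obtain a contraction is a technique found in [14]. The logarithmic uniqueness argument is of Yudovich's type [15] and uses the inequality of [16].

## 2. Interfaces with prescribed strength

Let $(\cdot,\cdot)$ and $\langle\cdot,\cdot\rangle$ be the $L^2$ scalar products in the bulk and on $\Gamma$. Put

$$V=\{w\in H^1(\Omega)^d:[w_j]=0\text{ for }j\ge2\},\qquad a(u,w)=\int_\Omega T(u):\nabla w,$$

$$E(w)=\tfrac12\big((\rho w_t,w_t)+a(w,w)+\mu^2(\rho w,w)\big),\qquad \mu\ge1.$$

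By Korn's inequality, $E(w)$ is equivalent to $\|w_t\|^2+\|w\|_1^2+\mu^2\|w\|^2$, uniformly in $\mu$. Until Section 4 we take $\mu=1$. We extend the slip to $\Omega^+$ by

$$Jw(x,y)=(1-y)\big(w_1(x,y)-w_1(x,-y)\big).$$

An element of $X_k$, $k\ge1$, is weakly continuous in $H^k$ and continuous in $H^{k-\varepsilon}$. Hence, for a strong solution, $\tau,\sigma,v$ are continuous in $t$ with values in $L^2(\Gamma)$. In particular its state at every time is admissible.

Let $I=[0,\infty)$ or $I=\mathbb R$, and consider the condition

$$v\in I,\qquad (\tau-g)(v-z)\ge0\quad\text{for all }z\in I.\tag{2.1}$$

In the first case this is (1.6). In the second it says $\tau=g$. The strength will be the trace of a given function on $\Omega^+$, also called $g$.

**Theorem 2.1.** *Let $t_1\le1$ and $g=g^0+\int_0^tQ$, where $g^0\in H^1(\Omega^+)$ and $Q\in X_1$. Suppose that $u^0\in V\cap H^2$ and $u^1\in V$ satisfy (2.1) and the boundary conditions in (1.1) at $t=0$. Then (1.1), (2.1) has exactly one solution $u\in X_2$, and*

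$$N_2(u)(t)\le CB(t),\qquad B(t)=\|u^0\|_2+\|u^1\|_1+\|g^0\|_1+\|Q(0)\|+\int_0^tN_1(Q).\tag{2.2}$$

*For two such solutions, $w=u-\tilde u$ and $P=g-\tilde g$ satisfy*

$$E(w)^{1/2}(t)\le C\Big(E(w)^{1/2}(0)+|P(0)|_{-1/2}+\int_0^t|P_t|_{-1/2}\Big).\tag{2.3}$$

*The constant $C$ depends only on the materials.*

*Proof.* Let $K=\{\varphi\in V:[\varphi_1]\in I\}$. By Green's formula, $u\in X_2$ is a solution if and only if, for almost every $t$, we have $u_t\in K$ and

$$(\rho u_{tt},\varphi-u_t)+a(u,\varphi-u_t)+\langle g-\tau_0,[\varphi_1]-v\rangle\ge0\quad\text{for all }\varphi\in K.\tag{2.4}$$

We first work with solutions of (2.4) for which only $u_t\in L^\infty(V)$ and $u_{tt}\in L^\infty(L^2)$ are known.

*Differences.* Put $p=[w_1]$ and $W=Jw$. Testing each inequality with the velocity of the other solution gives

$$\frac d{dt}E(w)\le E(w)-\langle P,p_t\rangle.\tag{2.5}$$

We have $\langle P,p_t\rangle=\frac d{dt}\langle P,p\rangle-\langle P_t,p\rangle$ and $|p|_{1/2}\le CE(w)^{1/2}$. Gronwall's inequality now gives (2.3), and hence uniqueness.

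There is a second way to integrate by parts. Since $W=0$ for $y=1$, every $\Phi\in X_1$ on $\Omega^+$ satisfies

$$\langle p_t,\Phi\rangle=-\int_{\Omega^+}\partial_y(W_t\Phi)=-\frac d{dt}(W_y,\Phi)+(W_y,\Phi_t)-(W_t,\Phi_y).\tag{2.6}$$

Use this in (2.5) with $\Phi=P$. As $\|P(t)\|\le\|P(0)\|+\int_0^t\|P_t\|$, we obtain

$$E(w)^{1/2}(t)\le C\Big(E(w)^{1/2}(0)+\|P(0)\|+\int_0^tN_1(P)\Big).\tag{2.7}$$

*Existence when $Q$ is smooth in $t$.* We use the following result [17, Chapter III]. Let $\mathcal A$ be maximal monotone on a Hilbert space, $\mathcal B$ bounded and linear, $F\in W^{1,1}$, and $U(0)$ in the domain of $\mathcal A$. Then $U_t+\mathcal AU\ni\mathcal BU+F$ has a Lipschitz solution. Its right derivative at $0$ is the element of least norm in $\mathcal BU(0)+F(0)-\mathcal AU(0)$.

Put $a_1(r,\varphi)=a(r,\varphi)+(\rho r,\varphi)$, and give $V\times L^2$ the squared norm $a_1(r,r)+(\rho q,q)$. Define $\mathcal A(r,q)$, for $q\in K$, as the set of pairs $(-q,h)$ such that

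$$a_1(r,\varphi-q)\ge(\rho h,\varphi-q)\quad\text{for all }\varphi\in K.$$

Adding two such inequalities shows that $\mathcal A$ is monotone. The inclusion $U+\mathcal AU\ni(r^*,q^*)$ reduces to

$$a_1(q+r^*,\varphi-q)+(\rho(q-q^*),\varphi-q)\ge0\quad\text{for all }\varphi\in K.$$

This is solved by minimizing a coercive quadratic functional over $K$. Thus $\mathcal A$ is maximal.

Define $z(t)\in V$ by $a_1(z,\varphi)=-\langle g-\tau_0,[\varphi_1]\rangle$. For $U=(r,q)=(u-z,u_t)$, (2.4) becomes

$$U_t+\mathcal AU\ni(0,r)+(-z_t,z).$$

The conditions on the data show that $U(0)$ is in the domain of $\mathcal A$, with $h=u^0-\rho^{-1}\operatorname{div}T(u^0)$ as one possible value. We therefore get a solution of (2.4). The right derivative of $(u,u_t)$ at $0$ has norm at most $C(\|u^0\|_2+\|u^1\|_1)$ in $V\times L^2$.

*Regularity.* Apply (2.7) to $u(t+\varepsilon)$ and $u(t)$, divide by $\varepsilon$, and let $\varepsilon\to0$. The result is

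$$\|u\|_1+\|u_t\|_1+\|u_{tt}\|\le CB(t).\tag{2.8}$$

Next let $\tilde u$ be the translate of $u$ by $\varepsilon$ in a tangential direction. It solves (2.4) with translated $\tilde\rho,\tilde a,\tilde g$. The right side of (2.5) then has the additional terms

$$((\tilde\rho-\rho)\tilde u_{tt},w_t)+\frac d{dt}(\tilde a-a)(\tilde u,w)-(\tilde a-a)(\tilde u_t,w).$$

By (2.8), their integral is at most $C\varepsilon B(t)\sup_{[0,t]}E(w)^{1/2}$. Also

$$E(w)^{1/2}(0)+|P(0)|_{-1/2}\le C\varepsilon B(0),\qquad |P_t|_{-1/2}\le C\varepsilon\|Q\|_1.$$

The argument for (2.3) gives $E(w)^{1/2}\le C\varepsilon B$, and so $\|\nabla_xu\|_1\le CB$.

By (2.4), the differential equation in (1.1) holds in distributions. The matrix $(\mathsf C_{idkd})_{i,k}$ multiplying $u_{yy}$ is positive definite. Solving for $u_{yy}$ completes (2.2).

*General $Q$.* Mollify $Q$ in time, keeping $g^0$ fixed. The corresponding solutions are bounded in $X_2$, and they converge in energy by (2.3). By interpolation, their tractions and slip rates converge in $L^2$ on the boundaries. The limit is a solution and satisfies (2.2). ∎

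## 3. Lipschitz laws

We now couple the strength to the solution. It is convenient to solve (1.5) throughout $\Omega^+$ and take traces at the end. Put $S(u)=\sigma_0-T_{dd}(u)$ in $\Omega^+$.

**Theorem 3.1.** *Let Assumption 1.1 hold. For admissible data, (1.1), (1.5), (1.6) has a strong solution on $[0,1]$ with $Y(t)\le CY(0)$, where $C$ is independent of the data.*

*Proof.* Extend $\theta^0$ to $\Theta^0\in H^1(\Omega^+)$ by a bounded linear operator, and let $Q^0=G(\Theta^0,S(u^0),Ju^1)$. Given $Q\in X_1$ with values in $\mathbb R^m$ and $Q(0)=Q^0$, set $\Theta=\Theta^0+\int_0^tQ$. Let $u$ be the solution of Theorem 2.1 with $g=\Theta_1$ and $I=[0,\infty)$. Define

$$Z=(\Theta,S(u),Ju_t),\qquad \mathcal FQ=G(Z).\tag{3.1}$$

Then $\mathcal FQ(0)=Q^0$. Since $G$ is Lipschitz, $N_1(G(Z))\le C(1+N_1(Z))$. Consequently (2.2) gives

$$N_1(\mathcal FQ)(t)\le C_1\Big(Y(0)+\int_0^tN_1(Q)\Big).$$

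Thus $\mathcal F$ maps the convex set

$$\mathcal K=\{Q\in X_1:\ Q(0)=Q^0,\ N_1(Q)(t)\le C_1Y(0)e^{C_1t}\text{ a.e.}\}$$

into itself. After enlarging $C_1$, this set contains the constant function $Q^0$. It is compact in $C([0,1];L^2(\Omega^+))$, by the theorems of Rellich and Arzelà–Ascoli and weak lower semicontinuity.

Suppose that $Q^{(j)}\to Q$ in $\mathcal K$. By interpolation, the traces converge in $L^2(\Gamma)$, uniformly in $t$. By (2.3), the displacements converge in energy. Hence $Z^{(j)}\to Z$ and $\mathcal FQ^{(j)}\to\mathcal FQ$ in $C([0,1];L^2(\Omega^+))$.

Schauder's theorem gives a fixed point. The trace of $\Theta_t=G(Z)$ on $\Gamma$ is (1.5). The bound for $Y$ follows from (2.2) and the definition of $\mathcal K$. ∎

The state at $t=1$ is admissible. Repeating the construction on successive unit intervals proves part (a) of the main theorem.

## 4. Construction of the $H$-norm

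Consider two strong solutions of (1.1), (1.5). The only property of friction needed in this section is that, for some smooth function $\chi(x)$,

$$(\tau-\tilde\tau)(v-\tilde v)\ge\chi\,(g-\tilde g)(v-\tilde v)\quad\text{a.e.}\tag{4.1}$$

Solutions of (1.6) satisfy this with $\chi=1$.

**Theorem 4.1.** *Let Assumption 1.2 and (4.1) hold. Then, for every real $n\ge3$,*

$$D(t)\le Ce^{Ct\sqrt{\log n}}\big(D(0)+n^{-2}\big).\tag{4.2}$$

*Here $C$ depends on $\chi$ and on bounds for the solutions, but not on $n$. If $G$ is affine, then $D(t)\le Ce^{Ct}D(0)$ with $C$ independent of the solutions.*

*Proof.* We treat the two cases together.

- If $G$ is not affine, let $\nu=1$, $\ell=\sqrt{\log n}$, and let $\Pi$ be the Fourier projection on $\Gamma$ onto $|k|\le n$.
- If $G$ is affine, let $\nu=0$, $\ell=1$, $1/n=0$, and let $\Pi$ be the identity. In this case no constant below depends on the solutions.

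Write

$$w=u-\tilde u,\quad p=[w_1],\quad W=Jw,\quad \eta=\theta-\tilde\theta,\quad s=\sigma-\tilde\sigma,\quad E=E(w).$$

The parameter $\mu$ in $E$ will be chosen large. Constants $C$ are independent of $\mu$, while constants $C_\mu$ may depend on it. The energy identity and (4.1) give

$$E_t\le\mu E-\langle\eta_1,\chi p_t\rangle.\tag{4.3}$$

*Norms on the interface.* With $\lambda_k=\mu+|k|$, define the mutually dual norms and the extension operator

$$|\varphi|_\pm^2=(2\pi)^{d-1}\sum_k\lambda_k^{\pm1}|\hat\varphi_k|^2,\qquad R\varphi=\sum_k\hat\varphi_ke^{ik\cdot x-\lambda_ky}.$$

Parseval's relation gives

$$\|R\varphi\|\le\mu^{-1}|\varphi|_+,\qquad \|R\varphi\|_1\le C|\varphi|_+.\tag{4.4}$$

The trace inequalities $|\Phi|_{1/2}\le C\|\Phi\|_1$ and $|\Phi|_0^2\le C\|\Phi\|\,\|\Phi\|_1$ imply $|\Phi|_+\le C(\|\Phi\|_1+\mu\|\Phi\|)$. Hence

$$|\chi p|_++N_1(\chi W)+\mu\|\chi W\|\le CE^{1/2}.\tag{4.5}$$

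If $\nu=1$, then $d=2$, and we also have

$$\|R\Pi\varphi\|_{L^\infty}\le C\ell|\varphi|_+,\qquad \|W\|_{L^\infty}\le C\big(\ell\|W\|_1+n^{-1}\|W\|_2\big).\tag{4.6}$$

The first estimate follows from the Cauchy–Schwarz inequality and $\sum_{|k|\le n}\lambda_k^{-1}\le C\log n$. The second is the Brezis–Gallouët inequality. It follows in the same way after extending $W$ to a two-dimensional torus and splitting its Fourier series at frequency $n$.

*The equation for $\eta$.* Extend $\theta,\tilde\theta$ to $\Omega^+$ by the operator used in Section 3, and form $Z,\tilde Z\in X_1$ as in (3.1). Then

$$\eta_t=A\eta+bs+cp_t\quad\text{on }\Gamma,\qquad (A,b,c)=\int_0^1G'\big(\tilde Z+r(Z-\tilde Z)\big)\,dr.$$

By Assumption 1.2, the coefficients $A,b,c$ are bounded on $\Omega^+$ and bounded in $X_1$. They are constant if $\nu=0$. Each of their entries $\beta$ therefore satisfies

$$N_1(\beta\Phi)\le C\big(N_1(\Phi)+\nu\|\Phi\|_{L^\infty}\big).\tag{4.7}$$

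Multiply the last component of the equation for $w$ by $\Phi\in X_1$ and integrate over $\Omega^+$. Since $s=-T_{dd}(w)$ on $\Gamma$,

$$\langle s,\Phi\rangle=\frac d{dt}(\rho\,\partial_tw_d,\Phi)-(\rho\,\partial_tw_d,\Phi_t)+\sum_j(T_{dj}(w),\partial_j\Phi).\tag{4.8}$$

This has the same form as (2.6). We collect the differentiated terms of both identities in

$$M=(\rho\,\partial_tw_d)\,b-W_y\,c,\qquad \|M\|\le CE^{1/2}.$$

Let $\Phi\in X_1$ take values in $\mathbb R^m$, and let it be bounded if $\nu=1$. Apply (4.8) to $b\cdot\Phi$ and (2.6) to $c\cdot\Phi$. Using (4.7) and $|\langle A\eta,\Phi\rangle|\le|\eta|_-|A^T\Phi|_+$, we find

$$\Big|\langle\eta_t,\Phi\rangle-\frac d{dt}(M,\Phi)\Big|\le C_\mu\big(E^{1/2}+|\eta|_-\big)\big(N_1(\Phi)+\nu\|\Phi\|_{L^\infty}\big).\tag{4.9}$$

Define $R^*M$ by $\langle R^*M,\varphi\rangle=(M,R\varphi)$, and put

$$\zeta=\Pi(\eta-R^*M).$$

By (4.4), $|R^*M|_-\le C\mu^{-1}E^{1/2}$. Moreover $|\eta-\Pi\eta|_-\le Cn^{-1}|\eta|_{1/2}\le Cn^{-1}$. Thus

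$$|\eta-\zeta|_-\le C\big(\mu^{-1}E^{1/2}+n^{-1}\big).\tag{4.10}$$

Take $\Phi=R\Pi\varphi$ in (4.9), with $\varphi$ independent of $t$. By (4.4), (4.6) and duality, $\zeta$ is Lipschitz in $t$ with values in $H^{-1/2}(\Gamma)$, and

$$|\zeta_t|_-\le C_\mu\ell\big(E^{1/2}+|\eta|_-\big).\tag{4.11}$$

*The corrected energy.* Set

$$H=E+\langle\eta_1,\chi p\rangle-(M_1,\chi W)+\kappa\big(|\zeta|_-^2+n^{-2}\big).\tag{4.12}$$

By (4.5) and (4.10),

$$|\langle\eta_1,\chi p\rangle|+|(M_1,\chi W)|\le C\mu^{-1}E+CE^{1/2}\big(|\zeta|_-+n^{-1}\big).$$

Fix $\mu$ so that the first term on the right is at most $E/4$. Then fix $\kappa$ so that the second is at most $E/4+\frac\kappa2(|\zeta|_-^2+n^{-2})$. Neither choice depends on $n$. Together with (4.10), this gives

$$C_\mu^{-1}(D+n^{-2})\le H\le C_\mu(D+n^{-2}).\tag{4.13}$$

When we differentiate (4.12), the term $\langle\eta_1,\chi p_t\rangle$ cancels the last term of (4.3). What remains is

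$$H_t\le\mu E+\Big(\langle\partial_t\eta_1,\chi p\rangle-\frac d{dt}(M_1,\chi W)\Big)+2\kappa|\zeta|_-|\zeta_t|_-.$$

For the expression in parentheses, use (4.9) with $\Phi=(\chi W,0,\dots,0)$. By (4.5) and (4.6), it is at most $C_\mu(E^{1/2}+|\eta|_-)(\ell E^{1/2}+n^{-1})$. For the last term use (4.11). We arrive at

$$H_t\le C_\mu\ell H.\tag{4.14}$$

Integration and (4.13) give both assertions. ∎

If $D(0)=0$, let $n\to\infty$ in (4.2) to get $D\equiv0$. Otherwise take $n=3+D(0)^{-1/2}$. Since $e^{Ct_1\sqrt{\log n}}$ grows more slowly than any positive power of $n$, (1.7) follows. Part (b) of the main theorem is proved.

## 5. The Prakash–Clifton law

Let $d=2$. We return to the friction condition (1.2) and the law (1.3).

**Theorem 5.1.** *Two regular solutions of (1.1)–(1.3) with the same data coincide.*

*Proof.* Since $D$ is continuous, it suffices to show that solutions which agree at a time $t_0$ agree for a short time afterwards.

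The two sets $\{x:\pm\tau(x,t_0)\ge g(x,t_0)/2\}$ are closed and disjoint. Choose a smooth $\chi$ equal to $\pm1$ on them. By uniform continuity and $g>0$, for $t$ close to $t_0$ either solution can have $\tau=\pm g$ only on the corresponding set. Therefore $|v|=\chi v$ and $|\tilde v|=\chi\tilde v$ for such $t$. From (1.2),

$$(\tau-\tilde\tau)(v-\tilde v)\ge(g-\tilde g)(|v|-|\tilde v|),$$

which is (4.1).

Both pressures are nonnegative. With $\theta=(g,\chi)$, both solutions therefore satisfy (1.5) for the polynomial

$$G(\theta,\sigma,v)=\big(L^{-1}(\theta_2v+V_*)(f\sigma-\theta_1),\,0\big).$$

Cut it off smoothly outside a ball containing the ranges of both solutions. Then Assumption 1.2 holds, and Theorem 4.1 gives $D=0$. ∎

**Theorem 5.2.** *For sliding data, (1.1)–(1.3) has a local solution with the properties stated in part (c) of the main theorem.*

*Proof.* Let $G$ be $L^{-1}(v+V_*)(f\sigma-g)$, cut off smoothly outside a large ball determined by the norms of the data. We use the map (3.1) with $m=1$ and $I=\mathbb R$, at one higher order of differentiability.

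Extend $g^0$ to $H^2(\Omega^+)$ and put

$$Z^0=(g^0,S(u^0),Ju^1),\qquad Q^0=G(Z^0),\qquad Q^1=G'(Z^0)\big(Q^0,-T_{22}(u^1),Ju^2\big).$$

Then $Q^0\in H^2$ and $Q^1\in H^1$. On $[0,t_1]$ let

$$\mathcal K=\{Q\in X_2:\ Q(0)=Q^0,\ Q_t(0)=Q^1,\ N_2(Q)\le r\}.$$

For $r$ large in terms of the data, this set is nonempty: extend $Q^0,Q^1$ to $\Gamma\times\mathbb R$ and solve the scalar wave equation.

Given $Q\in\mathcal K$, apply Theorem 2.1 with $I=\mathbb R$, zero prestress, strength $Q$ and data $(u^1,u^2)$. Definition 1.2 supplies the required compatibility. Call the solution $u'$. Then $u=u^0+\int_0^tu'$ solves (1.1) with $\tau=g=g^0+\int_0^tQ$, and (2.2) bounds $N_2(u_t)$.

At each time $u$ solves the elliptic problem

$$a(u,\varphi)=-(\rho u_{tt},\varphi)-\langle g-\tau_0,[\varphi_1]\rangle,\qquad \varphi\in V.$$

Tangential difference quotients and Korn's inequality, followed by solving for the normal derivatives, give the standard estimate

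$$\|u\|_3\le C\big(\|u_{tt}\|_1+|g-\tau_0|_{3/2}+\|u\|_1\big).$$

Altogether, with $C_0$ depending only on the norms of the data,

$$N_3(u)+N_2(Z)\le C_0(1+t_1r).\tag{5.1}$$

The chain rule and the embedding $H^1\subset L^4$ give $N_2(G(Z))\le C(1+N_2(Z))^2$. Also $G(Z)$ has the initial values $Q^0,Q^1$. Choose $r\ge C(1+2C_0)^2$ and $t_1\le\min(1,1/r)$. Then $\mathcal F$ maps $\mathcal K$ into itself. Compactness and continuity in $C([0,t_1];L^2)$ follow as in Theorem 3.1, so there is a fixed point.

By (5.1), $Z$ is bounded in $H^2$ and Lipschitz in $H^1$. Interpolation and $H^{3/2}(\Omega^+)\subset C(\overline{\Omega^+})$ show that $Z$ is continuous, with

$$\|Z(t)-Z^0\|_{L^\infty}\le CC_0t^{1/2}.$$

Decrease $t_1$ so that $v,\sigma,g$ stay positive on $\Gamma$ and the cutoff stays inactive. We then have a regular solution of (1.1)–(1.3).

Any two such solutions satisfy $\tau=g$, and hence (4.1) with $\chi=1$. Theorem 4.1, with a common cutoff, gives (1.7). ∎

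This completes the proof of the main theorem.

## Appendix

For affine laws, the smoothness and compatibility of the data can be dropped. With $\chi=1$, the expression (4.12) is then a fixed quadratic form in $(w,w_t,\eta)$. By (4.13), $H^{1/2}$ is an equivalent Hilbert norm on

$$\mathcal H=V\times L^2(\Omega)^d\times H^{-1/2}(\Gamma)^m.$$

Admissible data for (1.6) are dense in $\mathcal H$. To see this, start from data which are smooth on $\Gamma$ and on the closure of each layer. Cut off $u^1$ near $\Gamma$, so that $v=0$. In $\Omega^\pm$ add to $u^0$ the function $y\,\psi(y/\varepsilon)c^\pm(x)$, where $\psi\in C_c^\infty(\mathbb R)$ and $\psi(0)=1$.

This correction vanishes on $\Gamma$ and is $O(\varepsilon^{1/2})$ in $H^1$. It changes the tractions by $(\mathsf C_{idkd})c^\pm$. We can therefore make both tractions equal to $(\theta^0_1-\tau_0)e_1$. The same construction makes the tractions vanish at $y=\pm1$, and the resulting data are admissible.

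By (4.14), the solution operators extend by continuity from these data to $\mathcal H$, uniformly on bounded time intervals. We have obtained

**Theorem A.1.** *Let $G$ be affine and $d\ge2$. The solution operators of (1.1), (1.5), (1.6) extend uniquely to a strongly continuous semigroup of Lipschitz maps $\mathcal S(t)$ on $\mathcal H$. There is a constant $C$ such that*

$$H\big(\mathcal S(t)U-\mathcal S(t)\tilde U\big)\le e^{Ct}H(U-\tilde U)\qquad\text{for all }U,\tilde U\in\mathcal H,\ t\ge0.$$
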